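\documentclass[preprint,nofootinbib,eqsecnum,amsfonts,amsmath,amssymb,aps]{revtex4}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bn}{{\bf n}}
\newcommand{\ac}{\ddot{\bf y}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cO}{{\cal O}}
\newcommand{\hs}{h^{\rm s}}
\newcommand{\hd}{h^{\rm d}}

\begin{document}

\title{Exact time-symmetric initial data for black holes\\ at the third post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact solutions of the time-symmetric vacuum constraint, for any number $N$ of widely separated black holes, that are isometric to the post-Newtonian metric through the 3PN order. The conformal metric is given in terms of elementary functions, and its deviation from flat space is transverse and trace-free. The solution has $N+1$ asymptotically flat regions, so the total mass and the individual masses are all finite ADM masses. For two holes we prove that the binding energy $M-m_1-m_2$ equals the 3PN ADM Hamiltonian at zero momenta; its coefficient $\frac{109}{12}-\frac{21}{32}\pi^2$ is obtained without any divergent integral. We also prove that, in this gauge, 3PN is the last order at which the metric and the energy of a binary can be matched together: reproducing the 3PN metric out to a radius $\cR$ costs an energy of 4PN order that grows like $\cR^3$.
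\end{abstract}

\maketitle

\section{Motivation and earlier work}\label{sec1}

A numerical evolution of black holes starts from a solution of the Einstein constraints. It describes a physical system only if that solution has the right gravitational field around the holes. For widely separated holes this field is known from post-Newtonian (PN) theory, but a truncated PN series neither solves the constraints nor contains black holes. One therefore wants exact solutions that reproduce the PN metric, and the PN binding energy, to as high an order as possible.

We consider holes that are momentarily at rest. The extrinsic curvature is then zero, and the only constraint is that the three-metric $\gamma_{ij}$ have zero scalar curvature. With
\begin{equation}\label{conf}
\gamma_{ij}=\Psi^4\widetilde\gamma_{ij}\;,\qquad\widetilde\gamma_{ij}=\delta_{ij}+h_{ij}\;,
\end{equation}
it becomes a linear equation for the conformal factor,
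\begin{equation}\label{lich}
L_h\Psi\equiv\widetilde\Delta\Psi-\tfrac18\widetilde R\,\Psi=0\;.
\end{equation}
The choice $h=0$ gives the solution of Brill and Lindquist \cite{BL}, in which each hole has an asymptotically flat region of its own. It departs from the PN metric at the 2PN order.

Our starting point is the work of Blanchet \cite{B03}. He found a simple $h$ for two holes with which both the metric and the binding energy are correct at the 2PN order. His solution is a formal perturbation series. Its two inner regions are not asymptotically flat, and the surface integrals defining the individual masses diverge at second order in the perturbation. Nissanke \cite{N06} extended the construction to circular orbits, again at the 2PN order. Other data for orbiting holes use the PN metric in the ADM gauge \cite{TBCD}, supplemented by outgoing waves \cite{KTCW,M11}, or match a PN metric to tidally deformed holes through order $1/c^4$ \cite{JYTO}. We know of no data that have been shown to reproduce the complete spatial metric at order $1/c^6$, or the binding energy at the 3PN order.

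That order is a delicate one. The point-mass calculation of the 3PN Hamiltonian \cite{DJS00} left a static coefficient $\omega_s$ undetermined. It was found to vanish by dimensional regularization \cite{DJS01,BDE} and by surface-integral methods \cite{IF03}. Jaranowski and Sch\"afer \cite{JS99} had examined the question with exact black-hole data, but only conformally flat ones, which miss the contribution of $h$.

In this paper we reach the 3PN order, with exact solutions and for any number of holes. Two choices make this possible. First, we take the deviation $h$ of the \emph{conformal} metric to be transverse and trace-free (TT), which is a linearized form of the Dirac gauge \cite{BGGN}. It then turns out to be continuous at the holes, and the inner regions are asymptotically flat. Second, the 3PN part of $h$ grows at infinity, and we cut it off at a radius $\cR$ in a way that preserves the TT condition exactly.

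Section \ref{sec2} defines the conformal metric and proves the isometry with the 3PN metric. In Section \ref{sec3} we solve Eq. (\ref{lich}) by a convergent series, and in Section \ref{sec4} we compute the masses of the $N+1$ asymptotic regions. Section \ref{sec5} gives the binding energy, compares it with the 3PN Hamiltonian of two bodies, and shows that the agreement cannot be extended to the 4PN order.

We set $G=c=1$, keep the positions fixed, and take the masses $m_a$ to be fixed positive multiples of a small parameter $\eps$, which plays the role of $1/c^2$. The $n$PN order is $\eps^n$ in the spatial metric and $\eps^{n+2}$ in the energy. Constants, including those implied by the symbol $\cO$, are independent of $\eps$ and $\cR$.

\section{The conformal metric}\label{sec2}

\subsection{Definition}\label{sec2A}

The holes are at $N\geq2$ distinct points $\by_a$, and we choose the unit of length so that $|\by_a|<1$. We write $r=|\bx|$, $r_a=|\bx-\by_a|$, $\bn_a=(\bx-\by_a)/r_a$, $\phi_a=1/r_a$, $r_{ab}=|\by_a-\by_b|$ and $\bn_{ab}=(\by_a-\by_b)/r_{ab}$. The gradient with respect to $\by_a$ is $\nabla_a$, with components $\partial_{ai}$. Sums over $a\neq b$ run over ordered pairs. We need the Newtonian quantities
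\begin{equation}
U=\sum_am_a\phi_a\;,\qquad\Phi_a=\sum_{b(\neq a)}\frac{m_b}{r_{ab}}\;,\qquad
\ac_a=-\sum_{b(\neq a)}\frac{m_b}{r_{ab}^2}\bn_{ab}\;,
\end{equation}
and the effective masses $\mu_a=m_a(1-\Phi_a)$.

To each pair $(a,b)$ we attach the kernels
\begin{equation}\label{Kn}
K_n=\frac{(-1)^n}{\pi(2n-1)!}\int_0^\pi\frac{d\theta}{\rho}\,
{\rm Im}\Big\{(w-i\rho)^{2n-1}\big[\ln(w-i\rho)-H_{2n-1}\big]\Big\}\;,
\end{equation}
where $H_k$ is the $k$th harmonic number, $w=\frac12r_{ab}\sin\theta$, and $\rho=|\bx-\by_a\cos^2\frac\theta2-\by_b\sin^2\frac\theta2|$. This is the usual Feynman parametrization. From $\Delta f(\rho)=(\rho f)''/\rho$ and $w^2+\rho^2=r_a^2\cos^2\frac\theta2+r_b^2\sin^2\frac\theta2$ one finds
\begin{equation}
\Delta K_{n+1}=K_n\;,\qquad\Delta K_1=\frac1{r_ar_b}\;.
\end{equation}
Up to a constant, $K_1$ is the function $g=\ln(r_a+r_b+r_{ab})$ used in Ref. \cite{B03}. All the $K_n$ are elementary (see the Appendix). We form with them a static and a dynamical potential,
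\begin{subequations}\label{pot}\begin{eqnarray}
A^{\rm s}_{ij}&=&-4\sum_{a\neq b}\mu_a\mu_b\,\partial_{a(i}\partial_{bj)}K_3\;,\\
A^{\rm d}_{ij}&=&4\sum_{a\neq b}m_am_b\,\partial_{a(i}\partial_{bj)}
\Big[\ac_a\!\cdot(\bx-\by_a)K_3-\big(6\,\ac_a\!\cdot\nabla+\ac_a\!\cdot\nabla_a+\ac_b\!\cdot\nabla_b\big)K_4\Big]\nonumber\\
&+&32\sum_{a\neq b}m_am_b\,\ddot y_{b(i}\partial_{aj)}K_3+\frac1{90}\sum_am_a\ddot y_{ai}\ddot y_{aj}\,r_a^5\;.
\end{eqnarray}\end{subequations}
Parentheses symmetrize $i$ and $j$, and the accelerations are held constant in all differentiations. The potential $A^{\rm s}$ is of order $\eps^2$ and $A^{\rm d}$ is of order $\eps^3$.

TT tensors can be generated from arbitrary symmetric ones by differentiation (see e.g. Ref. \cite{Beig}). With $D_{ij}=\delta_{ij}\Delta-\partial_i\partial_j$, we use
\begin{equation}
(\cT A)_{ij}=D_{ik}D_{jl}A_{kl}-\tfrac12D_{ij}D_{kl}A_{kl}\;,
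\end{equation}
which is $\Delta^2$ times the TT projector. It annihilates all tensors $\partial_{(i}V_{j)}$ and $f\delta_{ij}$, and satisfies the identity
\begin{equation}\label{dec}
\Delta^2A_{ij}=(\cT A)_{ij}+2\partial_{(i}\xi_{j)}+4\vartheta\,\delta_{ij}\;,
\end{equation}
with $\vartheta=\frac18\Delta D_{kl}A_{kl}$ and $\xi_j=\Delta\partial_kA_{kj}-\frac14\partial_j(\partial_k\partial_lA_{kl}+\Delta A_{kk})$.

Let $\chi$ be a smooth function equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$, and let $2\leq\cR\leq\eps^{-1/2}$. Our conformal metric is $\delta_{ij}+h_{ij}$, with
\begin{equation}\label{h}
h=\hs+\hd_\cR\;,\qquad\hs=\cT A^{\rm s}\;,\qquad\hd_\cR=\cT\big[\chi(r/\cR)A^{\rm d}\big]\;.
\end{equation}
It is exactly TT. For $r\leq\cR$ it equals $\hs+\hd$, where $\hd=\cT A^{\rm d}$.

The static part is the known 2PN field \cite{OOKH,HSB}, with $m_a$ replaced by $\mu_a$. Explicitly, $\hs=\sum_{a<b}\mu_a\mu_bh^{ab}$, where $h^{ab}_{ij}=k^{ab}_{ij}-2\partial_{(i}\xi^{ab}_{j)}-4\vartheta^{ab}\delta_{ij}$ and
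\begin{subequations}\label{pair}\begin{eqnarray}
k^{ab}_{ij}&=&-8\,\partial_{a(i}\partial_{bj)}g
=-8\left[\frac{n_{ab}^in_{ab}^j-\delta^{ij}}{r_{ab}(r_a+r_b+r_{ab})}
+\frac{(n_{ab}-n_a)^{(i}(n_{ab}+n_b)^{j)}}{(r_a+r_b+r_{ab})^2}\right],\\
\vartheta^{ab}&=&\frac{r_a+r_b-r_{ab}}{4r_ar_br_{ab}}+\frac{\bn_{ab}\cdot(\bn_b-\bn_a)}{4r_{ab}^2}\;,\\
\boldsymbol\xi^{ab}&=&\frac{2(r_a-r_b)}{r_{ab}^2}\bn_{ab}
+\nabla\left[-\frac g2+\frac{r_a+r_b}{4r_{ab}}+\frac{\bn_{ab}\cdot\nabla(r_b^3-r_a^3)}{24r_{ab}^2}\right].
\end{eqnarray}\end{subequations}
To check this, note that the trace and divergence of Eq. (\ref{dec}) give $8\Delta\vartheta=\Delta k_{ii}-\partial_i\partial_jk_{ij}$ and $\Delta\xi_i=2\partial_i\vartheta+\partial_jk_{ij}-\frac12\partial_ik_{jj}$, where $k=\Delta^2A$. For one pair,
\begin{equation}
k^{ab}_{ii}=4\left(\frac{\phi_a+\phi_b}{r_{ab}}-\phi_a\phi_b\right),\qquad
\partial_jk^{ab}_{ij}-\tfrac12\partial_ik^{ab}_{jj}=\frac{4n_{ab}^i}{r_{ab}^2}(\phi_a-\phi_b)\;.
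\end{equation}
Eqs. (\ref{pair}) give the solution for which $\vartheta$ decays and $\xi$ is bounded at infinity. It is unique up to an irrelevant constant in $\xi$.

\subsection{Behaviour near the holes and at infinity}\label{sec2B}

Let $\varrho(\bx)=\min_ar_a$. We write $f=\cO_k(\omega)$ if the $C^{k,1/2}$ norm of $\bx'\mapsto f(\bx+\varrho(\bx)\bx')$ on the ball $|\bx'|\leq\frac12$ is at most a constant times $\omega(\bx)$. We define $\|h\|$ as the sum of the $|h(\by_a)|$ and of the best constants in
\begin{equation}\label{norm}
h-h(\by_a)=\cO_2\big(r_a^{3/4}\big)\ \ \hbox{near $\by_a$}\;,\qquad
h=\cO_2\big((1+r)^{-3/4}\big)\ \ \hbox{elsewhere}\;.
\end{equation}
We now show that
\begin{equation}\label{hbound}
\|\hs\|\leq C\eps^2\;,\qquad\|\hd_\cR\|\leq C\eps^3\cR^{7/4}\leq C\eps^2\;.
\end{equation}

For the behaviour near the holes we use the source $S=\Delta^3(A^{\rm s}+A^{\rm d})$. Since $\Delta^3[(\bx-\by_a)K_3-6\nabla K_4]=\bn_a\phi_b$, it reads
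\begin{eqnarray}\label{S}
S_{ij}&=&-4\sum_{a\neq b}\mu_a\mu_b\,\partial_i\phi_a\partial_j\phi_b
+\sum_{a\neq b}m_am_b\Big[4\,\partial_{(i}(\ac_a\!\cdot\bn_a)\,\partial_{j)}\phi_b-32\,\phi_b\,\ddot y_{b(i}\partial_{j)}\phi_a\Big]\nonumber\\
&+&\sum_{a<b}m_am_b\big(\ac_a\!\cdot\nabla_a+\ac_b\!\cdot\nabla_b\big)k^{ab}_{ij}+8\sum_am_a\ddot y_{ai}\ddot y_{aj}\,\phi_a\;.
\end{eqnarray}
Near $\by_a$ each term is either $\cO_k(1/r_a)$ for all $k$, or of the form $X_{(i}\partial_{j)}\phi_a$ with $X$ smooth. The latter equals $\partial_{(i}(X_{j)}\phi_a)-\phi_a\partial_{(i}X_{j)}$, and $\cT$ annihilates the first piece. Thus $\Delta^3h=\cT S'$ near $\by_a$, with $S'=\cO_k(1/r_a)$, and we may cut $S'$ off outside a small ball.

The operator $\cT\Delta^{-3}$ is convolution with a kernel that is homogeneous of degree $-1$ and smooth away from the origin. Hence $h$ is locally a smooth tensor plus the convolution of this kernel with $S'$. That convolution is continuous, its gradient is $\cO(\ln r_a)$, and its derivatives of order $k\geq2$ are $\cO(r_a^{1-k})$. This gives the first condition in (\ref{norm}), for $\hs$ and $\hd$ separately. The same argument with $S=\cO(r_a^{-2})$ shows that the function $\vartheta$ associated with $A^{\rm d}$ is $\cO(\ln r_a)$.

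At large $r$ the integrand of Eq. (\ref{Kn}), with its sign $(-1)^n$, equals
$$\rho^{2n-2}\,{\rm Re}\Big\{(1+iw/\rho)^{2n-1}\big[\ln\rho-\tfrac{i\pi}2+\ln(1+iw/\rho)-H_{2n-1}\big]\Big\}\;.$$
So $K_n$ is the sum of $r^{2n-2}$ times a convergent series in $1/r$, and of $\ln r$ times a polynomial of total degree $2n-2$ in $(\bx,\by_a,\by_b)$. The two leading terms of the series are affine in $\by_a$ and $\by_b$, apart from $r_{ab}r^{2n-3}/[2(2n-2)!]$. It follows that $A^{\rm s}=\cO_k(\eps^2r^3)$ for all $k$, and that the coefficient of $r^5$ in $A^{\rm d}$ is
$$\frac1{360}\frac{d^2}{dt^2}\bigg[2\sum_am_av_a^iv_a^j-\sum_{a\neq b}\frac{m_am_b}{r_{ab}}\big(n_{ab}^in_{ab}^j-\delta^{ij}\big)\bigg]\;,$$
evaluated on the Newtonian motion at the instant of rest. Up to a trace, the bracket is the second time derivative of the trace-free quadrupole moment $I_{ij}$. Therefore
\begin{equation}\label{far}
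A^{\rm d}_{ij}=\frac{r^5}{360}\big(I^{(4)}_{ij}+{\rm const}\times\delta_{ij}\big)+\cO_k(\eps^3r^4)\;,
\end{equation}
where $I^{(4)}_{ij}$ is the fourth derivative. For $r\geq2$ we conclude that $\hs=\cO_k(\eps^2/r)$ and $\hd_\cR=\cO_k(\eps^3r)$. As $\hd_\cR$ vanishes for $r\geq2\cR$, this proves (\ref{hbound}).

\subsection{Comparison with the post-Newtonian metric}\label{sec2C}

The exact conformal factor is constructed in Sections \ref{sec3} and \ref{sec4}, which do not use the present subsection. We borrow from there its expansion,
\begin{equation}\label{Psiexp}
\Psi=1+\sum_a\alpha_a^{\rm BL}\phi_a+\frac12\sum_am_a\psi'_a[\hs]+\cO(\eps^4)\;.
\end{equation}
Here $\psi'_a[h]$ solves $\Delta\psi'_a=h_{ij}\partial_i\partial_j\phi_a$ outside the holes. It decays at infinity, equals $-h_{ij}(\by_a)n_a^in_a^j/(2r_a)+o(1/r_a)$ near $\by_a$, and is bounded near the other holes. The Brill-Lindquist coefficients satisfy $2\alpha_a^{\rm BL}(1+\sum_{b(\neq a)}\alpha_b^{\rm BL}/r_{ab})=m_a$, so that
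\begin{equation}\label{aBL}
\alpha_a^{\rm BL}=\frac{m_a}2\Big[1-\tfrac12\Phi_a+\tfrac14\big(\Phi_a^2+(Z)_a\big)+\cO(\eps^3)\Big]\;,\qquad Z\equiv\sum_bm_b\Phi_b\phi_b\;.
\end{equation}
As usual, $(f)_a$ denotes the angular average of the term of order $r_a^0$ in the expansion of $f$ at $\by_a$.

\begin{theorem}\label{th1}
Let $\gamma$ be the exact solution with conformal metric ${\rm(\ref{h})}$ and masses $m_a$. There is a vector field $\xi=\xi_2+\xi_3$, with $\xi_n$ of order $\eps^n$ and smooth outside the holes, such that
\begin{equation}
{\rm g}^{\rm 3PN}=({\rm id}+\xi)^*\gamma+\cO(\eps^4)\;.
\end{equation}
Here ${\rm g}^{\rm 3PN}$ is the spatial metric in harmonic coordinates, truncated at the ${\rm 3PN}$ order, of particles with the same masses, at rest at the points $\by_a-(\xi_2)_a$. The estimate holds in $C^2$ on every fixed compact set that excludes the $\by_a$, uniformly for all $\cR$ such that the set lies in $r<\cR$.
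\end{theorem}

We refer to the conservative part of the PN solution. It is invariant under $t\to-t$ when the velocities vanish at $t=0$, so its extrinsic curvature is zero, like ours. Its spatial metric is given by Eq. (2.11c) of Ref. \cite{BDE}, with the potentials of Refs. \cite{BFP98,BF01}. Omitting the terms that vanish at $t=0$, we have
\begin{subequations}\label{PN}\begin{eqnarray}
{\rm g}_{ij}&=&e^{2V+8\hat X}(\delta_{ij}+k_{ij})+\cO(\eps^4)\;,\qquad k_{ij}=4\hat W_{ij}+16\hat Z_{ij}\;,\\
\Box\hat W_{ij}&=&-4\pi\sum_am_a\big(v_a^iv_a^j-\delta^{ij}v_a^2\big)\delta(\bx-\by_a)-\partial_iV\partial_jV\;,\\
\Delta\hat Z_{ij}&=&-2\sum_bm_b\phi_b\,\ddot y_{b(i}\partial_{j)}U\;,\qquad
\Delta\hat X=\hat W_{ij}\partial_i\partial_jU+U\partial_t^2U\;.
\end{eqnarray}\end{subequations}
The velocities are set to zero after the time derivatives have been taken. By Eqs. (4.1)--(4.2) of Ref. \cite{BFP98}, $V=U+V_2+V_3$, where
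\begin{subequations}\begin{eqnarray}
V_2&=&-Z-\frac12\sum_am_a\,\ac_a\!\cdot\bn_a\;,\\
V_3&=&\sum_am_a\Big[\tfrac12\Phi_a^2-(V_2)_a-2(\hat W_{ii})_a\Big]\phi_a+\hbox{locally bounded terms}\;.
\end{eqnarray}\end{subequations}
The terms of order $\eps$ and $\eps^2$ in these potentials decay at infinity, and those of order $\eps^3$ are $o(r^2)$. The metric solves the vacuum equations outside the particles to the stated order.

For the proof we first put the particles at the points $\by_a$ and compare the conformal classes. Equations (\ref{PN}) and (\ref{S}) show that, through order $\eps^3$, the difference $k-\Delta^2(A^{\rm s}+A^{\rm d})$ consists of the following terms.
\begin{itemize}
\item[(i)] The pure trace $-4\delta_{ij}\sum_am_a\ac_a^2r_a$.
\item[(ii)] Possibly an affine function of $\bx$ of order $\eps^3$. Any such tensor is of the form $2\partial_{(i}\xi_{j)}$.
\item[(iii)] The self terms $-\frac12\mu_a^2(\partial_i\partial_j\ln r_a+\delta_{ij}/r_a^2)$. They have the form $2\partial_{(i}\xi_{j)}+4\vartheta\delta_{ij}$ with $\boldsymbol\xi=-\mu_a^2\bn_a/(4r_a)$ and $\vartheta=-\mu_a^2/(8r_a^2)$.
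\item[(iv)] Self terms proportional to $m_a^2$, linear in $\ac_a$, and homogeneous of degree $-1$ about $\by_a$. There are three such tensors. They are generated in the same way by $\boldsymbol\xi=\ac_a\ln r_a$, by $\boldsymbol\xi=(\ac_a\!\cdot\bn_a)\bn_a$, and by $\vartheta=\ac_a\!\cdot\bn_a/r_a$.
\end{itemize}
Together with Eq. (\ref{dec}), this gives $k=\hs+\hd+2\partial_{(i}\xi_{j)}+4\vartheta\delta_{ij}+\cO(\eps^4)$, where now $\xi=\xi_2+\xi_3$ and $\vartheta=\vartheta_2+\vartheta_3$ collect all contributions. At the leading order,
\begin{equation}\label{xi2}
\boldsymbol\xi_2=\sum_{a<b}m_am_b\boldsymbol\xi^{ab}-\sum_a\frac{m_a^2\bn_a}{4r_a}\;,\qquad
\vartheta_2=\sum_{a<b}m_am_b\vartheta^{ab}-\sum_a\frac{m_a^2}{8r_a^2}\;.
\end{equation}
Hence ${\rm g}=({\rm id}+\xi)^*[\Psi_{\rm PN}^4(\delta+\hs+\hd)]+\cO(\eps^4)$, with
\begin{equation}
\Psi_{\rm PN}=\exp\big(\tfrac12V+2\hat X+\vartheta-\tfrac12\boldsymbol\xi_2\cdot\nabla U\big)\;.
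\end{equation}

It remains to compare $\Psi_{\rm PN}$ with Eq. (\ref{Psiexp}). Its term of order $\eps$ is $U/2$. Its term of order $\eps^2$ is
\begin{equation}\label{Psi2}
\tfrac12V_2+\tfrac18U^2+\vartheta_2=-\tfrac14Z\;,
\end{equation}
by Eqs. (\ref{pair}) and (\ref{xi2}). Both agree with Eqs. (\ref{Psiexp})--(\ref{aBL}). The term of order $\eps^3$ is
\begin{equation}\label{Psi3}
\Psi_3=\tfrac12V_3+2\hat X+\vartheta_3-\tfrac12\boldsymbol\xi_2\cdot\nabla U-\tfrac18UZ-\tfrac1{24}U^3\;.
\end{equation}
Both $\Psi_{\rm PN}$ and $\Psi$ solve Eq. (\ref{lich}) to this order, so their difference at order $\eps^3$ is harmonic outside the holes. It is $\cO(r_a^{-3})$ at $\by_a$ and $o(r^2)$ at infinity. It is therefore an affine function, plus a monopole, a dipole and a quadrupole at each hole. These are read off from the $\ell=0$ part of the coefficient of $r_a^{-1}$, the $\ell=1$ part of that of $r_a^{-2}$, and the $\ell=2$ part of that of $r_a^{-3}$.

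We go through Eq. (\ref{Psi3}), writing $\tau=4(\hat W_{ii})_a$. All its terms in $r_a^{-3}$ are isotropic, so there is no quadrupole. The function $\vartheta_3$ contributes nothing, since it consists of an isotropic $r_a^{-2}$ term, an odd $r_a^{-1}$ term, and $\cO(\ln r_a)$. The other contributions are as follows.
\begin{itemize}
\item The term $\frac12V_3$ has the monopole $m_a[\frac14\Phi_a^2-\frac12(V_2)_a-\frac14\tau]$.
\item Near $\by_a$, $\hat W_{ij}$ is the sum of its self term, a constant $W_{ij}$, an odd function of $\bn_a$, and $\cO(r_a)$. The constant generates $\frac12m_aW_{ij}\partial_i\partial_jr_a$ in $\hat X$. The rest of the source of $\hat X$ generates only an isotropic $r_a^{-3}$ term, odd $r_a^{-1}$ terms, and $\cO(\ln r_a)$. So $2\hat X$ has the monopole $\frac16m_a\tau$.
\item Apart from its self term, $\xi_2$ is Lipschitz at $\by_a$, because the terms linear in $r_a$ cancel inside the bracket of Eq. (\ref{pair}c). Thus $-\frac12\boldsymbol\xi_2\cdot\nabla U$ has the dipole $m_a(\boldsymbol\xi_2)_a\cdot\bn_a/(2r_a^2)$. By the divergence theorem its monopole is $\frac16m_a(\nabla\cdot\boldsymbol\xi_2)_a$. The trace of the decomposition of $k$ gives $(\nabla\cdot\boldsymbol\xi_2)_a=\frac12\tau-6(\vartheta_2)_a$. With Eq. (\ref{Psi2}) the monopole becomes $m_a[\frac1{12}\tau+\frac14(Z)_a+\frac12(V_2)_a+\frac18\Phi_a^2]$.
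\item The last two terms have the monopole $-m_a[\frac18(Z)_a+\frac14\Phi_a^2]$.
\end{itemize}
The monopoles add up to $\frac18m_a[\Phi_a^2+(Z)_a]$, which is exactly the third-order term of Eq. (\ref{aBL}). The only dipole is cancelled when the particles are moved to $\by_a-(\boldsymbol\xi_2)_a$, and this move changes nothing else at order $\eps^3$. Finally, the affine function is absorbed by adding to $\xi_3$ a conformal Killing field $\lambda\bx+2({\bf e}\cdot\bx)\bx-r^2{\bf e}$, which changes $\vartheta_3$ by $-\frac12\lambda-{\bf e}\cdot\bx$. This proves Theorem \ref{th1}.

\section{Exact deformation of the Brill-Lindquist solution}\label{sec3}

From now on $h$ is any TT tensor with small norm $\|h\|$. The term of $\widetilde R$ linear in $h$ then vanishes, and
\begin{equation}\label{Rt}
\widetilde R=h_{ij}\Delta h_{ij}+\tfrac34\partial_kh_{ij}\partial_kh_{ij}-\tfrac12\partial_kh_{ij}\partial_ih_{jk}+\hbox{terms at least cubic}\;.
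\end{equation}
The term of $L_h$ linear in $h$ is $-h_{ij}\partial_i\partial_j$. Equation (\ref{lich}) is linear in $\Psi$, so we only have to deform each of the functions $1,\phi_1,\dots,\phi_N$. The masses play no part in this step.

For $a=1,\dots,N$ we define Banach spaces ${\cal X}_a$ and ${\cal Y}_a$ by the following behaviours, with the obvious norms:
\begin{center}\begin{tabular}{c|ccc}
&near $\by_a$&near $\by_b$, $b\neq a$&at infinity\\ \hline
${\cal X}_a$&$\ \cO_2(r_a^{-1/4})\ $&$\ {\rm const}+\cO_2(r_b^{3/4})\ $&$\ {\rm const}/r+\cO_2(r^{-3/2})$\\
${\cal Y}_a$&$\cO_0(r_a^{-9/4})$&$\cO_0(r_b^{-5/4})$&$\cO_0(r^{-7/2})$
\end{tabular}\end{center}
In ${\cal X}_0$ and ${\cal Y}_0$ the middle column applies at every hole. Capital indices run from 0 to $N$.

The flat Laplacian is an isomorphism from ${\cal X}_A$ to ${\cal Y}_A$. It is injective because the singularities allowed in ${\cal X}_A$ are removable for harmonic functions. Its inverse is the Poisson integral: the pointwise bounds follow by direct estimation, no exponent being an integer, and the derivative bounds follow from the interior Schauder estimates \cite{GT}. By (\ref{norm}), $L_h-\Delta$ maps ${\cal X}_A$ to ${\cal Y}_A$ with norm $\cO(\|h\|)$, and it depends analytically on $h$.

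Let $s_a$ be the distance to $\by_a$ in the constant metric $\delta+h(\by_a)$, and let $\chi_a$ be a cutoff function equal to 1 near $\by_a$ and to 0 near the other holes and at infinity. Set
\begin{equation}
\bar\psi_0=1\;,\qquad\bar\psi_a=\phi_a+\chi_a\big(s_a^{-1}-\phi_a\big)\;.
\end{equation}
The Laplacian of the constant metric annihilates $1/s_a$, so $L_h\bar\psi_a$ belongs to ${\cal Y}_a$, with norm $\cO(\|h\|)$. By Eq. (\ref{Rt}), $L_h\bar\psi_0$ belongs to ${\cal Y}_0$, with norm $\cO(\|h\|^2)$. For small $\|h\|$ the series
\begin{equation}\label{series}
\psi_A=\bar\psi_A-\sum_{n=0}^{+\infty}\big[-\Delta^{-1}(L_h-\Delta)\big]^n\Delta^{-1}L_h\bar\psi_A
\end{equation}
therefore converges. It is the unique solution of $L_h\psi_A=0$ in $\bar\psi_A+{\cal X}_A$, and it is analytic in $h$. We have $\psi_0=1+\cO(\|h\|^2)$ and $\psi_a=\phi_a[1+\cO(\|h\|)]$ uniformly in space, so all the $\psi_A$ are positive.

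Let $\psi'_a[h]$ be the term of $\psi_a$ linear in $h$. It has the properties listed after Eq. (\ref{Psiexp}). Since $h(\by_a)$ is trace-free, the flux of $\partial_i\psi'_a-h_{ij}\partial_j\phi_a$ through small spheres around $\by_a$ tends to zero. Hence $\Delta\psi'_a=\partial_i(h_{ij}\partial_j\phi_a)$ holds in the sense of distributions, and
\begin{equation}\label{psiprime}
\psi'_a[h](\bx)=\frac1{4\pi}\int d^3\bx'\;h_{ij}(\bx')\,\partial'_i\phi_a(\bx')\,\partial'_j\frac1{|\bx-\bx'|}\;.
\end{equation}

\section{Asymptotic regions and masses}\label{sec4}

\begin{theorem}\label{th2}
Fix $C_0$. For all sufficiently small $\eps$ and every TT tensor with $\|h\|\leq C_0\eps^2$, there are unique small positive constants $\alpha_a$ such that
\begin{equation}\label{Psi}
\Psi=\psi_0+\sum_a\alpha_a\psi_a
\end{equation}
has the following property. The metric $\gamma=\Psi^4(\delta+h)$ on ${\mathbb R}^3\setminus\{\by_1,\dots,\by_N\}$ is complete and scalar-flat, it has $N+1$ asymptotically flat regions, and the ADM mass of the region at $\by_a$ is exactly $m_a$.
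\end{theorem}

Asymptotic flatness means here that $\gamma=\delta+\cO_2(\rho^{-3/4})$ in suitable coordinates of radius $\rho$. The exponent exceeds $\frac12$ and the scalar curvature vanishes, so the ADM mass is finite and independent of the coordinates \cite{Bartnik}. By (\ref{hbound}) the theorem applies to the conformal metric (\ref{h}), for which $\gamma$ is smooth. The failure of asymptotic flatness met in Ref. \cite{B03} came from the direction-dependent limit of $k^{ab}$ at the holes, which the longitudinal term in $h^{ab}$ removes.

For the proof, take any positive $\alpha_a$. The metric is scalar-flat, and it is complete because $\Psi$ is bounded below by a positive multiple of $1+\sum_a\phi_a$. Let $c_{0B}$ be the coefficient of $1/r$ in $\psi_B$ at infinity, and let $c_{aB}=\psi_B(\by_a)$ for $B\neq a$. Green's identity for $L_h$ gives $c_{AB}=c_{BA}$.

At infinity, $\gamma=\delta+\cO_2(r^{-3/4})$. A TT tensor does not contribute to the ADM surface integral, so the total mass is
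\begin{equation}\label{M}
M=2\Big(c_{00}+\sum_ac_{0a}\alpha_a\Big)\;.
\end{equation}

Near $\by_a$, we make a linear change of coordinates that turns $\widetilde\gamma(\by_a)$ into $\delta$, followed by the inversion $\rho=\alpha_a^2/s_a$. The metric becomes $(s_a\Psi/\alpha_a)^4[\delta+\cO_2(\rho^{-3/4})]$. Since $s_a\Psi/\alpha_a=1+\cO_2(s_a^{3/4})$, this region is asymptotically flat. Moreover
$$\frac\Psi{\alpha_a\psi_a}=1+\frac{\alpha_a}\rho\Big(c_{0a}+\sum_{b(\neq a)}c_{ab}\alpha_b\Big)+\cO_2(\rho^{-7/4})\;.$$
Define $2c_{aa}$ as the ADM mass at $\by_a$ of the metric $\psi_a^4\widetilde\gamma$. The mass of the region at $\by_a$ then equals $m_a$ if and only if
\begin{equation}\label{ma}
m_a=2\alpha_a\Big(c_{0a}+\sum_bc_{ab}\alpha_b\Big)\;,
\end{equation}
where the sum includes $b=a$.

We now estimate the coefficients. Section \ref{sec3} gives, for $a\neq b$,
\begin{equation}\label{cab}
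c_{0a}=1+\cO(\|h\|^2)\;,\quad c_{ab}=\frac1{r_{ab}}+c'_{ab}+\cO(\|h\|^2)\;,\quad
c'_{ab}=\frac1{4\pi}\int d^3\bx\;h_{ij}\partial_i\phi_a\partial_j\phi_b\;.
\end{equation}
Integrating $L_h\psi_0=0$ over all space gives $4\pi c_{00}=-\frac18\int\widetilde R\,\psi_0\sqrt{\widetilde\gamma}\,d^3\bx$. We insert Eq. (\ref{Rt}) and integrate by parts. The boundary terms vanish by (\ref{norm}), and we find
\begin{equation}\label{c00}
2c_{00}=\frac1{64\pi}\int d^3\bx\,|\partial h|^2+\cO(\|h\|^3)\;,
\end{equation}
with $|\partial h|^2=\partial_kh_{ij}\partial_kh_{ij}$. This is the second-order mass formula of Brill and Deser \cite{BD}.

Lastly, we claim that
\begin{equation}\label{caa}
c_{aa}=\cO(\|h\|^2)\;.
\end{equation}
Indeed, the inversion $\rho=1/s_a$ turns $\psi_a^4\widetilde\gamma$ into a scalar-flat metric $\delta+e$ on ${\mathbb R}^3$ minus $N$ points, the images of infinity and of the other holes. We have $e=\cO_2(\|h\|\rho^{-3/4})$ at infinity and $e=\cO_2(\|h\|)$ near those points. The flux of $\partial_je_{ij}-\partial_ie_{jj}$ through small spheres around them tends to zero, so
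$$32\pi c_{aa}=\int\big(\partial_i\partial_je_{ij}-\Delta e_{jj}\big)\;.$$
The integrand is the linear part of a scalar curvature that vanishes. It is therefore bounded by a constant times $|e||\partial^2e|+|\partial e|^2$, whose integral is $\cO(\|h\|^2)$.

With these bounds, Eq. (\ref{ma}) is a fixed-point equation for a contraction near $\alpha_a=0$. It has a unique small solution, which is positive. This proves Theorem \ref{th2}. For fixed $\cR$, the tensor (\ref{h}) is polynomial in $\eps$, so the expansion of $\Psi$ in powers of $\eps$ converges.

Comparing Eq. (\ref{ma}) with its Brill-Lindquist form, we obtain
\begin{equation}\label{alpha}
\alpha_a=\alpha_a^{\rm BL}-\frac{m_a}4\sum_{b(\neq a)}m_bc'_{ab}+\cO(\eps^5)\;.
\end{equation}
In particular $\alpha_a=\alpha_a^{\rm BL}+\cO(\eps^4)$, which gives Eq. (\ref{Psiexp}) with $h$ in place of $\hs$. To justify that equation as written, we need $\psi'_a[\hd_\cR]=\cO(\eps^3)$ on fixed compact sets, uniformly in $\cR$.

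A fixed large ball contributes $\cO(\eps^3)$ to Eq. (\ref{psiprime}). Outside it, the integrand is $h_{ij}x'^ix'^j/r'^6+\cO(\eps^3/r'^4)$. The first term integrates to zero on every sphere, because $h_{ij}x'^j$ is divergence-free. The second is integrable, and so are the derivatives of the integrand with respect to $\bx$. This completes the derivation of Eq. (\ref{Psiexp}).

\section{The geometrostatic energy}\label{sec5}

\subsection{Agreement at the 3PN order}\label{sec5A}

The binding energy of the data is $E=M-\sum_am_a$. Let $E_{\rm BL}=-2\sum_{a\neq b}\alpha_a^{\rm BL}\alpha_b^{\rm BL}/r_{ab}$ be its Brill-Lindquist value, and define
\begin{equation}\label{Es}
E_{\rm s}=E_{\rm BL}-\frac1{64\pi}\int d^3\bx\,|\partial\hs|^2\;.
\end{equation}

\begin{theorem}\label{th3}
(i) For all the data of Theorem \ref{th2},
\begin{equation}\label{square}
E=E_{\rm s}+\frac1{64\pi}\int d^3\bx\,\big|\partial(h-\hs)\big|^2+\cO(\eps^6)\;.
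\end{equation}
For the conformal metric ${\rm(\ref{h})}$ this gives $E=E_{\rm s}+\cO(\eps^6\cR^3)$.

(ii) Let $N=2$, let $m=m_1+m_2$, and let $R_{12}$ be the separation of the holes after the change of coordinates that brings these data to the ADM gauge. Then
\begin{eqnarray}\label{E3PN}
E_{\rm s}&=&-\frac{m_1m_2}{R_{12}}+\frac{m_1m_2\,m}{2R_{12}^2}-\frac{m_1m_2(m^2+3m_1m_2)}{4R_{12}^3}\nonumber\\
&+&\frac{m_1m_2\,m}{R_{12}^4}\left[\frac{m^2}8+\Big(\frac{109}{12}-\frac{21}{32}\pi^2\Big)m_1m_2\right]+\cO(\eps^6)\;.
\end{eqnarray}
\end{theorem}

The right side of Eq. (\ref{E3PN}) is the 3PN Hamiltonian of Refs. \cite{DJS00,DJS01} at zero momenta, with $\omega_s=0$. So $E$ is correct at the 3PN order whenever $\cR=o(\eps^{-1/3})$. With $\cR=\eps^{-1/4}$, for instance, Theorem \ref{th1} holds on every compact set outside the holes, and the error in the energy is $\cO(\eps^{21/4})$.

To prove (i), we subtract Eqs. (\ref{ma}) from Eq. (\ref{M}). This gives the exact formula
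\begin{equation}
E=2c_{00}-2\sum_{a,b}c_{ab}\alpha_a\alpha_b\;.
\end{equation}
The diagonal terms are $\cO(\eps^6)$ by (\ref{caa}). Inserting Eqs. (\ref{cab}), (\ref{alpha}) and (\ref{aBL}), we obtain
\begin{eqnarray}\label{Elin}
E-E_{\rm BL}&=&2c_{00}-\frac12\sum_{a\neq b}m_am_bc'_{ab}\Big(1-\frac{\Phi_a+\Phi_b}2\Big)
+\frac12\sum_{a\neq b}m_am_bc'_{ab}\Phi_a+\cO(\eps^6)\nonumber\\
&=&2c_{00}-\frac12\sum_{a\neq b}\mu_a\mu_bc'_{ab}+\cO(\eps^6)\;.
\end{eqnarray}
Now $\Delta\hs_{ij}$ equals $-4\sum_{a\neq b}\mu_a\mu_b\partial_i\phi_a\partial_j\phi_b$, up to a trace and to terms $\partial_{(i}\Delta\xi^{ab}_{j)}$. These drop out when integrated against a TT tensor. No boundary term arises, because $\Delta\xi^{ab}$ is $\cO(1/r_a)$ at $\by_a$, likewise at $\by_b$, and $\cO(1/r^2)$ at infinity. Hence
\begin{equation}\label{pairing}
\int d^3\bx\;\partial_kh_{ij}\,\partial_k\hs_{ij}=16\pi\sum_{a\neq b}\mu_a\mu_bc'_{ab}\;.
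\end{equation}
We insert Eqs. (\ref{c00}) and (\ref{pairing}) into Eq. (\ref{Elin}) and complete the square, which yields Eq. (\ref{square}). For the tensor (\ref{h}), the bounds of Section \ref{sec2B} give $\int|\partial\hd_\cR|^2\leq C\eps^6\cR^3$. This proves (i).

Through the 2PN order, $E_{\rm s}$ is the static part of the $N$-body ADM Hamiltonian, whose integral has recently been evaluated in closed form for all $N$ \cite{HSB}. At the 3PN order the same integral appears, with $\mu_a$ in place of $m_a$. This is the factorization of odd orders known for the static point-mass potential \cite{FMSST}.

For (ii) we need two convergent integrals, computed in the Appendix. With $r_{12}=1$ and $\bn=\bn_{12}$, they are
\begin{equation}\label{J}
J_1\equiv\frac1{4\pi}\int d^3\bx\;h^{12}_{ij}\partial_i\phi_1\partial_j\phi_2=1\;,\qquad
J_2\equiv\int d^3\bx\;\phi_2\,h^{12}_{ij}n^i\partial_j\phi_1=\frac{3\pi^3}2-\frac{52\pi}3\;.
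\end{equation}
Equation (\ref{pairing}) with $h=\hs$ gives $E_{\rm s}=E_{\rm BL}-\mu_1^2\mu_2^2/(2r_{12}^3)$. Expanding $E_{\rm BL}$, as in Eq. (22) of Ref. \cite{JS99}, we get
\begin{equation}\label{ED}
E_{\rm s}=-\frac{m_1m_2}{r_{12}}+\frac{m_1m_2\,m}{2r_{12}^2}-\frac{m_1m_2(m^2+3m_1m_2)}{4r_{12}^3}
+\frac{m_1m_2\,m\,(m^2+11m_1m_2)}{8r_{12}^4}+\cO(\eps^6)\;.
\end{equation}
As a check, Eq. (\ref{xi2}) shows that the harmonic-coordinate separation is $r_{12}+(m_1^2+14m_1m_2+m_2^2)/(4r_{12})+\cO(\eps^3)$. With it, Eq. (\ref{ED}) reproduces the 2PN energy of Ref. \cite{B03}.

At the next order the harmonic positions depend on arbitrary length scales \cite{BF01}. We therefore compare in the ADM gauge, which is fixed by a condition on the slice itself: the \emph{physical} metric must be a multiple of $\delta_{ij}$ plus a TT tensor. Our metric is $\gamma=\Psi^4\delta+h+2U\hs+\cO(\eps^4)$, and only the term $2U\hs$ violates this condition. The ADM coordinates are thus $\bx+\boldsymbol\zeta$, where $\boldsymbol\zeta$ is the decaying solution of
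$$\Delta\zeta_i+\tfrac13\partial_i\partial_j\zeta_j=2\hs_{ij}\partial_jU\;.$$
With $\boldsymbol\nu=(\bx'-\bx)/|\bx'-\bx|$, it is
\begin{equation}\label{zeta}
\zeta_k(\bx)=-\frac1{16\pi}\int d^3\bx'\;\frac{7\delta_{ki}+\nu_k\nu_i}{|\bx-\bx'|}\;\hs_{ij}\,\partial'_jU\;.
\end{equation}

This field is bounded. Near $\by_a$ it is continuous up to a term that is odd in $\bn_a$. As in Ref. \cite{B03}, the shift of the hole is the angular average $(\boldsymbol\zeta)_a$, and this is how $R_{12}$ is defined. The average is given by Eq. (\ref{zeta}) at $\bx=\by_a$, integrated over spheres around $\by_a$.

The term $m_a\phi_a$ of $U$ does not contribute to $(\boldsymbol\zeta)_a$. On each sphere it gives a combination of the fluxes of $\hs_{ij}X^j$, with $X$ a translation or a special conformal Killing field, and these vector fields are divergence-free. Setting $r_{12}=1$, we are left with
\begin{equation}
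\bn\cdot(\boldsymbol\zeta)_2=-\frac{m_1^2m_2}{16\pi}\int d^3\bx\;h^{12}_{ij}\,\frac{7n^i+(\bn\cdot\bn_2)n_2^i}{r_2}\,\partial_j\phi_1+\cO(\eps^4)\;.
\end{equation}
Here $(\bn\cdot\bn_2)\bn_2/r_2=-(z+\frac12)\nabla\phi_2$, where $z$ is the coordinate along $\bn$ measured from the midpoint of the holes. The term in $z$ is odd under the reflection that exchanges the holes. So the integral equals
$$7J_2-2\pi J_1=\frac{21\pi^3}2-\frac{370\pi}3\;.$$
Adding the shift of the other hole, obtained by that reflection, we find
\begin{equation}
R_{12}=r_{12}+\Big(\frac{21}{32}\pi^2-\frac{185}{24}\Big)\frac{m_1m_2\,m}{r_{12}^2}+\cO(\eps^4)\;.
\end{equation}
We substitute this into Eq. (\ref{ED}). Since $\frac{11}8+\frac{185}{24}=\frac{109}{12}$, the result is Eq. (\ref{E3PN}), and Theorem \ref{th3} is proved.

\subsection{Obstruction at the 4PN order}\label{sec5B}

The error $\eps^6\cR^3$ in Theorem \ref{th3} does not come from a poor choice of cutoff.

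\begin{theorem}\label{th4}
Suppose that $I^{(4)}_{ij}\neq0$, which is always the case for $N=2$. There are constants $\kappa>0$ and $\cR_0$ such that all data of Theorem \ref{th2} with $h=\hs+\hd$ in a ball $r\leq\cR$, $\cR\geq\cR_0$, satisfy
\begin{equation}
E-E_{\rm s}\geq\kappa\,\eps^6\cR^3\;.
\end{equation}
Moreover, if a family of such data only satisfies $\partial h=\partial(\hs+\hd)+o(\eps^3)$ in $L^2$ on each fixed ball, then $(E-E_{\rm s})/\eps^6\to+\infty$ as $\eps\to0$.
\end{theorem}

For two bodies, Newton's equations give $I^{(4)}_{ij}=2m_1m_2m\,(n^in^j-\frac13\delta^{ij})/r_{12}^4$, which is not zero. In general, Eq. (\ref{far}) gives $\partial\hd=\partial\,\cT(I^{(4)}r^5)/360+\cO(\eps^3/r)$. The tensor $\cT(I^{(4)}r^5)$ is homogeneous of degree one. It does not vanish, because its Fourier transform at ${\bf k}\neq0$ is a non-zero multiple of the TT projection of $I^{(4)}$. Its gradient is therefore homogeneous of degree zero and not identically zero. Hence
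$$\int_{r\leq\cR}d^3\bx\,|\partial\hd|^2\geq\eps^6\big(\kappa'\cR^3-C\cR^2\big)$$
for some $\kappa'>0$. The first statement now follows from Eq. (\ref{square}). Under the weaker hypothesis, the same equation shows that the lower limit of $(E-E_{\rm s})/\eps^6$ is at least $\kappa\cR^3$ for every large $\cR$. This proves Theorem \ref{th4}.

Theorems \ref{th3} and \ref{th4} show that the 3PN metric in a ball of radius $\cR$ is compatible with the 3PN energy if and only if $\cR=o(\eps^{-1/3})$. For a binary this radius is of order $r_{12}(r_{12}c^2/Gm)^{1/3}$, well inside the near zone $r\lesssim\eps^{-1/2}$. Filling the whole near zone costs an energy of order $\eps^{9/2}$, comparable to the energy radiated in one dynamical time. And if the 3PN metric is reproduced on every compact set, the energy has no finite 4PN coefficient.

Let us state the limits of these results. They hold for sufficiently large separations, and we have not estimated the threshold. Theorem \ref{th4} concerns conformal metrics in the TT gauge with $\|h\|\leq C_0\eps^2$, compared at the same coordinate positions of the holes. Theorem \ref{th1} controls the field at fixed distance from the holes, and does not match the tidal deformation of the horizons as Ref. \cite{JYTO} does. The extension to moving holes, which requires the momentum constraint, remains open.

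\appendix*

\section{Formulas in spheroidal coordinates}

We set $r_{12}=1$ and use
$$u=r_1+r_2\in[1,\infty)\;,\quad v=r_2-r_1\in[-1,1]\;,\quad q=1-v^2\;,\quad W=u^2-v^2=4r_1r_2\;.$$
The volume element is $\frac18W\,du\,dv\,d\varphi$. We have $|\nabla u|^2=4(u^2-1)/W$, $|\nabla v|^2=4q/W$ and $\nabla u\cdot\nabla v=0$. On axisymmetric functions $\Delta=4{\cal D}/W$, where ${\cal D}=\partial_u(u^2-1)\partial_u+\partial_vq\,\partial_v$.

\emph{The kernels are elementary.} We show that $K_n=\Pi_n\ln(u+1)+Q_n$, with $\Pi_n$ an axisymmetric polynomial in $\bx$ and $Q_n$ a polynomial in $(u,v)$. This holds for $n=1$. For the induction step, choose an axisymmetric polynomial $\Pi$ with $\Delta\Pi=\Pi_n$. The identity
$${\cal D}\big[\Pi\ln(u+1)\big]=({\cal D}\Pi)\ln(u+1)+2(u-1)\partial_u\Pi+\Pi$$
shows that ${\cal D}[K_{n+1}-\Pi\ln(u+1)]$ is a polynomial in $(u,v)$.

Expand this polynomial in products of Legendre polynomials $P_k(u)P_l(v)$. They are eigenfunctions of ${\cal D}$ with eigenvalue $k(k+1)-l(l+1)$, so the terms with $k\neq l$ are integrated at once. For $k=l$, the product is a harmonic polynomial in $\bx$, and ${\cal D}[P_l(u)P_l(v)\ln(u+1)]$ equals $(2l+1)P_l(u)P_l(v)$ plus terms with $k\neq l$. We thus obtain a solution of the stated form. It is locally Lipschitz in $\bx$, so it differs from $K_{n+1}$ by a harmonic function of polynomial growth, that is, by a polynomial.

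\emph{The integrals $J_1$ and $J_2$.} In these coordinates $\bn=\frac12(v\nabla u+u\nabla v)$ and $\bx-\by_2=\frac14(u+v)(\nabla u+\nabla v)$, while Eqs. (\ref{pair}) read
$$\vartheta^{12}=\frac{2(u-1)+uq}{2W}\;,\qquad
\boldsymbol\xi^{12}=-2v\,\bn+\nabla\Big[\frac{u(5+v^2)}{16}-\frac{\ln(u+1)}2\Big]\;,$$
$$k^{12}(\nabla u,\nabla u)=\frac{32q(u-1)(u^2+u-1)}{W^2}\;,\qquad k^{12}(\nabla u,\nabla v)=-\frac{32(u^2-1)qv}{W^2}\;.$$
With $B=4(u-1)+(u+1)q$, they give
\begin{subequations}\begin{eqnarray}
h^{12}(\nabla u,\nabla u)&=&\frac{u-1}{W^2}\Big[8q(3u^2+3u-4)-16(u-1)(u+2)-\frac{2uqB}W\Big]\;,\\
h^{12}(\nabla u,\nabla v)&=&-\frac{2(u-1)qv}{W^2}\Big[8(u+1)+\frac BW\Big]\;.
\end{eqnarray}\end{subequations}

For ${\bf X}=\bn$ and for ${\bf X}=\bx-\by_2$, the vector field $h^{12}_{ij}X^j$ is axisymmetric and divergence-free. It therefore has a stream function $\Omega_{\bf X}$ that vanishes on the axis, with
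$$\partial_v\Omega_{\bf X}=\tfrac18W\,h^{12}({\bf X},\nabla u)\;,\qquad\partial_u\Omega_{\bf X}=-\tfrac18W\,h^{12}({\bf X},\nabla v)\;.$$
Integration of the first relation gives
\begin{subequations}\begin{eqnarray}
\Omega_\bn&=&\frac{(u-1)q}{8W}\big[3u(u+1)+(u^2+u-8)v^2\big]\;,\\
\Omega_{\bx-\by_2}&=&\frac{(u-1)q}{16(u-v)}\big[3(u+1)q+4(u-1)(u+2)v\big]\;.
\end{eqnarray}\end{subequations}
An integration by parts yields
$$\int d^3\bx\;f(r_2)\,h^{12}({\bf X},\nabla\phi_1)=\pi\int du\,dv\;\Omega_{\bf X}\,\frac{f'(r_2)}{r_1^2}\;.$$
For $J_1$ we take ${\bf X}=\bx-\by_2$ and $f=-1/(4\pi r_2^3)$. For $J_2$ we take ${\bf X}=\bn$ and $f=1/r_2$. There is no boundary term, since in both cases $f\Omega_{\bf X}$ is bounded and $\phi_1$ is constant on spheres around $\by_1$. Keeping the parts even in $v$, we have $J_1=3F_1(\infty)$ and $J_2=-2\pi F_2(\infty)$, where $F_1(1)=F_2(1)=0$ and
\begin{subequations}\begin{eqnarray}
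\frac{dF_1}{du}&=&\int_{-1}^1dv\;\frac{(u-1)q}{W^4}\big[3u(u+1)q-4(u-1)(u+2)v^2\big]\;,\\
\frac{dF_2}{du}&=&\int_{-1}^1dv\;\frac{(u-1)q}{W^3}\big[3u(u+1)+(u^2+u-8)v^2\big]\;.
\end{eqnarray}\end{subequations}

Let $\Lambda=\ln[(u+1)/(u-1)]$. The integrals over $v$ reduce to $T_k=\int_{-1}^1dv/W^k$, where $T_1=\Lambda/u$ and $T_{k+1}=-T_k'/(2ku)$. The result, which can be checked by differentiation, is
\begin{subequations}\begin{eqnarray}
F_1&=&\frac\Lambda{16}\Big(7u-10+\frac5u-\frac4{u^2}+\frac1{u^3}-\frac2{u^4}+\frac3{u^5}\Big)\nonumber\\
&&-\,\frac{13}{24}+\frac7{12u}-\frac1{4u^2}+\frac1{4u^3}-\frac3{8u^4}+\frac2{3(u+1)}\;,\\
F_2&=&\frac\Lambda8\Big(-u^3+29u-20-\frac{15}u+\frac4{u^2}+\frac3{u^3}\Big)\nonumber\\
&&+\,\frac{u^2}4+\frac32-\frac1u-\frac3{4u^2}-3\int_1^u\frac{du'}{u'}\Lambda(u')\;.
\end{eqnarray}\end{subequations}
At large $u$ we have $\Lambda=2/u+2/(3u^3)+\cdots$, and $\int_1^\infty\Lambda\,du/u=\pi^2/4$. Thus $F_1(\infty)=\frac13$ and $F_2(\infty)=\frac{26}3-\frac34\pi^2$, which proves Eqs. (\ref{J}).

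\end{document}
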